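\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\title{The R\'enyi entropy form of Busemann's theorem for symmetric convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a symmetric $\kappa$-concave random vector in $\R^n$ and let $h_p$ be the R\'enyi entropy of order $p\in(0,\infty)$. Madiman, Melbourne and Xu conjectured that $\xi\mapsto e^{h_p(\langle Z,\xi\rangle)}$ is a norm for all $\kappa$ and $p$. We disprove this conjecture and determine its range of validity up to an absolute constant. With $\bar p=\min(1,p)$, it is true for $\kappa\ge-c\bar p$ and false for $\kappa<-\bar p/(2-\bar p)$. One step of the positive part resembles the use of equipartitions and Green's formula made by Fradelizi and Nakhle \cite{FN} for the functional Mahler conjecture. We also show that the $q$-cross-section body of a non-symmetric convex body need not be convex when $q$ is close to $-1$.
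\end{abstract}

\section{Introduction}
Several theorems on volumes of convex bodies have counterparts for entropy. For a real random variable $X$ with density $f$ and $p\in(0,\infty)\setminus\{1\}$, the R\'enyi entropy of order $p$ is
$$h_p(X)=\frac1{1-p}\log\int f^p.$$
Its limiting cases are $h_1(X)=-\int f\log f$, $h_\infty(X)=-\log\|f\|_\infty$ and $h_0(X)=\log|\{f>0\}|$. For a random vector $Z$ with a density on $\R^n$, we put
$$E_p(\xi)=e^{h_p(\langle Z,\xi\rangle)}\quad\hbox{for }\xi\neq0,\qquad E_p(0)=0.$$
Busemann's theorem \cite{Bu} on the convexity of intersection bodies says that $E_\infty$ is a norm when $Z$ is uniform on a symmetric convex body. Ball \cite{B} extended it to symmetric log-concave vectors.

The natural setting for such results is Borell's hierarchy \cite{Bo}. A vector $Z$ with law $\mu$ is $\kappa$-concave if
$$\mu((1-\lambda)A+\lambda B)\ge\big((1-\lambda)\mu(A)^\kappa+\lambda\mu(B)^\kappa\big)^{1/\kappa}$$
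for all $\lambda\in(0,1)$ and all compact sets $A,B$ of positive measure. These classes grow as $\kappa$ decreases. The value $\kappa=0$ gives the log-concave measures, negative values allow polynomial tails, and $\kappa=-\infty$ gives all convex measures. The following conjecture is due to Madiman, Melbourne and Xu \cite{MMX}, see also \cite[Section 3.1]{Li}. It extends the case $p=1$, $\kappa=0$ proposed by Ball, Nayar and Tkocz \cite{BNT}.

\begin{conj}\label{conj}
Let $p\in[0,\infty]$, $\kappa\in[-\infty,1/n]$ and let $Z$ be a symmetric $\kappa$-concave random vector with a density on $\R^n$. Then $E_p(\xi+\xi')\le E_p(\xi)+E_p(\xi')$ for all $\xi,\xi'\in\R^n$.
\end{conj}

The conjecture holds for all convex measures at the two endpoints $p=\infty$ \cite{Bob,MMX} and $p=0$ \cite{Li}. For log-concave vectors, Li \cite{Li} proved the case $p=2$, extending a result of Gardner and Giannopoulos \cite{GG}, and left open its extension to $\kappa<0$. The triangle inequality for $E_1^{1/5}$ was obtained in \cite{BNT} for $\kappa=0$, with R\'enyi versions in \cite{MMX}. Bobkov and Madiman studied reverse entropy power inequalities with a multiplicative constant for convex measures, with positive \cite{BM1} and negative \cite{BM2} results. These concern independent summands, whose joint law need not be convex.

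Our subject is the range $\kappa<0$, $0<p<\infty$, in which we know of no previously decided case. With $\bar p=\min(1,p)$, we prove in Theorems \ref{thm:dim2} and \ref{thm:dimn} that, in every dimension $n\ge2$, Conjecture \ref{conj} is
$$\hbox{true if}\quad\kappa\ge-c\,\bar p,\qquad\qquad\hbox{false if}\quad\kappa<-\frac{\bar p}{2-\bar p},$$
where $c>0$ is an absolute constant. So the critical value of $\kappa$ is of order $-\min(1,p)$. We do not determine it exactly, and we make no attempt to optimize $c$. In particular, for each $\kappa<0$ the conjecture fails for all small $p$, and for $\kappa<-1$ it holds only at the two endpoints. As the classes are nested, the positive part also covers $\kappa\ge0$.

Part of the method resembles the proof by Fradelizi and Nakhle \cite{FN} of the even functional Mahler conjecture in the plane, which builds on ideas of Meyer \cite{M}. They equipartition the function by a linear map, integrate the tangent plane inequality of the potential on each piece and apply Green's formula. This leaves entropy-like terms, which they keep and recognize as a derivative. We integrate a similar inequality on each pair of opposite parallel lines. Here the equipartition is produced by a shear, and the remaining entropy-like term, which we keep as they do, becomes the weight of a Poincar\'e inequality. The pieces are matched by a monotone transport, as in the proofs of Busemann and Ball.

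Section 2 collects facts on the sections of convex measures. Section 3 contains the second derivative of the entropy and the two integral inequalities that we need. Section 4 treats the plane. In Section 5 we pass to dimension $n$ and show that the symmetry assumption is needed for small $p$, even for convex bodies.

\section{General results on convex measures and their sections}
Unless stated otherwise, $c,C,c_0,C_1,\dots$ are positive absolute constants, and ``$N$ large'' means larger than an absolute constant. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

We use two classical results \cite{Bo,BL}. First, for $-\infty<\kappa<0$, a vector with a density on $\R^n$ is $\kappa$-concave if and only if this density is $\f^{-(n-1/\kappa)}$ for some convex $\f:\R^n\to(0,+\infty]$. Second, if $a>1$ and $\psi:\R^2\to(0,+\infty]$ is convex, then $x\mapsto(\int\psi(x,y)^{-a}dy)^{-1/(a-1)}$ is convex.

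In the plane we therefore consider $F=\f^{-N}$ with $N=2-1/\kappa$. We say that $F$ is \emph{regular} if $N\ge6$ and $\f$ is even, positive and $C^2$, with Hessian between two positive multiples of the identity. Then $F$ is comparable to $\langle\cdot\rangle^{-2N}$ and its derivatives of order $j\le2$ are $O(\langle\cdot\rangle^{-2N-j})$. We denote the mass, the mean and the variance of its vertical sections by
$$f(x)=\int F(x,y)dy,\qquad m(x)=\frac1{f(x)}\int yF(x,y)dy,\qquad\sigma^2(x)=\frac1{f(x)}\int(y-m(x))^2F(x,y)dy,$$
and we set
$$W(x)=\log\frac{f(0)}{f(x)},\qquad S(x)=\log\frac{f(0)\sigma^2(0)}{f(x)\sigma^2(x)}.$$
The function $m$ is odd and the others are even. For $x\ne0$ one has $W(x)>0$, because the superlevel sets of $F(x,\cdot)$ are not longer than those of $F(0,\cdot)$, and $\max F(x,\cdot)<F(0,0)$.

\begin{lemma}\label{lem:sections}
Let $F$ be regular, $x\in\R$ and $H=\max_yF(x,y)/f(x)$. Then
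\begin{enumerate}
\item $F(x,m(x))\ge\frac18\max_yF(x,y)$.
\item $\displaystyle\frac1{4H}\le\frac1{f(x)}\int|y-m(x)|F(x,y)dy\le\sigma(x)\le\frac CH$.
\item $\frac12W(x)-C\le S(x)\le3W(x)+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\rho=F(x,\cdot)/f(x)=\psi^{-N}$ and let $a$ be the point where $\rho$ is maximal.

1. We integrate $\psi(a)\ge\psi(y)+(a-y)\psi'(y)$ against $\rho$. An integration by parts and Jensen's inequality give $\psi(a)\ge\frac{N-2}{N-1}\int\psi\rho\ge\frac{N-2}{N-1}\psi(m)$. Finally $(\frac{N-2}{N-1})^N\ge\frac18$.

2. The first two inequalities hold for every density bounded by $H$. For the last one, rescale so that $H=1$. Then $\rho(a\pm2)\le\frac12$, so by convexity
$$\rho(y)\le\Big(1+\frac{|y-a|}{3N}\Big)^{-N}\le\Big(1+\frac{|y-a|}{18}\Big)^{-6}\qquad\hbox{for }|y-a|\ge2.$$
Scaling back, we get $\sigma^4\le\int(y-a)^4\rho\le CH^{-4}$.

3. Since $F\le F(0,0)$, part 2 gives $f\sigma^2\ge cf^3/F(0,0)^2\ge c'f(0)\sigma^2(0)e^{-3W}$. Next, by convexity and evenness, $F(0,\frac{y-a}2)\ge\min(F(x,y),F(-x,-a))=F(x,y)$. With the fourth moment bound above for the central section, this yields
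$$\int(y-a)^4F(x,y)dy\le32\int y^4F(0,y)dy\le Cf(0)\sigma^4(0).$$
The Cauchy-Schwarz inequality then gives $f\sigma^2\le Cf(0)\sigma^2(0)e^{-W/2}$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $N\ge6$, $p(N-1)>1$ and let $F=\f^{-N}$ be an even probability density on $\R^2$ with $\f$ convex. There are regular probability densities, with the same $N$, whose functions $E_p$ converge pointwise to that of $F$.
\end{lemma}
\begin{proof}
We may take $\f$ lower semi-continuous. By integrability, $\f\ge a(1+|\cdot|)$ for some $a>0$. For $j\ge a$, take the infimal convolution of $\f$ with $j|\cdot|$, convolve it with a smooth even probability density supported in the disc of radius $j^{-2}$, and add $|\cdot|^2/j$. The resulting functions $\f_j$ converge pointwise to $\f$, they satisfy $\f_j\ge a(1+|\cdot|)$, and $\f_j^{-N}$ is regular. In a fixed direction, the marginals of $\f_j^{-N}$ converge pointwise and are dominated by a multiple of $\langle x\rangle^{1-N}$. After normalization, we conclude by dominated convergence.
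\end{proof}

The role of the logarithm will be played by
$$L(b)=k\big(1-b^{-1/k}\big),\qquad k=N-3,\quad b>0.$$
This function is concave and increasing in $b$, and non-decreasing in $k$. It satisfies $1-1/b\le L(b)\le\log b$ and
\begin{equation}\label{eq:L}
L(ab)=L(a)+a^{-1/k}L(b).
\end{equation}

\section{General results on the entropy of marginals}
Let $(X,Y)$ have density $F$. We put $g(\tau)=e^{h_p(X+\tau Y)}$ and $M_j(\tau,x)=\int y^jF(x-\tau y,y)dy$, so that $M_0(\tau,\cdot)$ is the density of $X+\tau Y$. Primes on $M_j$ denote derivatives in $x$.

\begin{lemma}\label{lem:deriv}
Assume that, for $\tau$ in an open interval, $M_0,M_1,M_2$ are $C^2$. Assume also that, locally uniformly in $\tau$, $M_0$ is comparable to $\langle x\rangle^{-b}$ with $pb>1$, and $\partial_x^iM_j=O(\langle x\rangle^{j-i-b})$ for $i,j\le2$. Then, with $D=M_0'M_2'-(M_1')^2$,
\begin{equation}\label{eq:deriv}
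\frac{g'}g=\frac{\int M_0^p\,(M_1/M_0)'}{\int M_0^p},\qquad\frac{g''}{pg}=\frac{\int M_0^{p-2}D}{\int M_0^p}+\Big(\frac{g'}g\Big)^2.
\end{equation}
In particular, if $F$ is regular and $p(2N-1)>1$, then $g''(0)\ge0$ if and only if
\begin{equation}\label{eq:goal}
\min_{a\in\R}\int_0^\infty(m'-a)^2e^{-pW}dx\le\int_0^\infty\sigma^2S'W'e^{-pW}dx,
\end{equation}
and both sides are finite.
\end{lemma}
\begin{proof}
One has $\partial_\tau M_0=-M_1'$ and $\partial_\tau^2M_0=M_2''$. The assumptions allow us to differentiate under the integral and to integrate by parts. For $p\ne1$ and $I=\int M_0^p$, we find
$$I'=-p\int M_0^{p-1}M_1'=(1-p)\int M_0^p(M_1/M_0)',$$
$$I''=p(p-1)\int M_0^{p-2}(M_1')^2+p\int M_0^{p-1}M_2''=p(1-p)\int M_0^{p-2}D.$$
Since $g=I^{1/(1-p)}$, this gives (\ref{eq:deriv}). For $p=1$, one has $(\log g)'=\int M_1'\log M_0=\int M_0(M_1/M_0)'$ and $(\log g)''=-\int M_2''\log M_0-\int(M_1')^2/M_0=\int D/M_0$.

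A regular $F$ satisfies the assumptions with $b=2N-1$. At $\tau=0$ we have $M_0=f$, $M_1=fm$ and $M_2=f(m^2+\sigma^2)$, so $D=f^2(\sigma^2S'W'-m'^2)$. Hence $g''/(pg)=\E(\sigma^2S'W')-\Var(m')$ for the probability density proportional to $f^p$. All these functions are even, which gives (\ref{eq:goal}).
\end{proof}

We say that a regular $F$ is \emph{equipartitioned} if the four half-lines $\{\pm1\}\times\R_\pm$ have the same mass for the measure $|y|F\,dy$. By evenness, this just means that $m(1)=0$. In that case there is an increasing $C^1$ bijection $T$ of $(0,\infty)$ such that
\begin{equation}\label{eq:T}
yF(1,y)=T(y)F(-1,T(y))T'(y).
\end{equation}
By regularity, $T(y)/y$ and $T'(y)$ stay between two positive numbers. The next proposition resembles \cite[Proposition 5]{FN}.

\begin{proposition}\label{prop:green}
Let $F$ be regular and equipartitioned, and let $z\ge0$. Then
$$-\int_z^\infty(y-z)^2\partial_xF(1,y)dy\ge\int_z^\infty\Big[\frac{(y-z)^2}2L\Big(\frac y{T}\Big)+(y-z)(T-y)\Big]F(1,y)dy.$$
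\end{proposition}
\begin{proof}
The tangent plane of $\f$ at $(1,y)$ lies below $\f$ at $(-1,T(y))$, that is
$$2\partial_x\f(1,y)\ge\f(1,y)-\f(-1,T)+(T-y)\partial_y\f(1,y).$$
We multiply by $N(y-z)^2\f(1,y)^{-N-1}$, integrate over $(z,\infty)$ and integrate the last term by parts. By (\ref{eq:T}), $\f(-1,T)/\f(1,y)=(TT'/y)^{1/N}$. So twice the left hand side of the statement is at least
$$\int_z^\infty\Big[(y-z)^2\Big(N-1+T'-N(TT'/y)^{1/N}\Big)+2(y-z)(T-y)\Big]F(1,y)dy.$$
The arithmetic-geometric mean inequality gives $N(TT'/y)^{1/N}\le T'+(N-1)(T/y)^{1/(N-1)}$. Thus the factor of $(y-z)^2$ is at least $(N-1)(1-(T/y)^{1/(N-1)})\ge L(y/T)$.
\end{proof}

We also need a weighted Poincar\'e inequality, which is known from the work of Chen and Wang \cite{CW}. Dots denote derivatives in $t$.

\begin{lemma}\label{lem:poinc}
Let $\mu$ be a finite measure with a positive density on $(0,\infty)$. Let $\phi\in L^1(\mu)$ be $C^1$, with $\dot\phi>0$ and $\int\phi\,d\mu=0$, and put $\Psi(t)=\int_t^\infty\phi\,d\mu$. Then, for every bounded $C^1$ function $w$,
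$$\min_{a\in\R}\int(w-a)^2d\mu\le\int_0^\infty\dot w^2\,\frac\Psi{\dot\phi}\,dt.$$
\end{lemma}
\begin{proof}
We may assume that $\mu$ has mass $1$. The left hand side is $\iint_{s<s'}(w(s')-w(s))^2d\mu\,d\mu$, and $(w(s')-w(s))^2\le(\phi(s')-\phi(s))\int_s^{s'}\dot w^2/\dot\phi$. We conclude by Fubini's theorem, because $\iint_{s<t<s'}(\phi(s')-\phi(s))d\mu\,d\mu=\Psi(t)$.
\end{proof}

\section{Proof in dimension $2$}
\begin{thm}\label{thm:dim2}
There is an absolute constant $c>0$ with the following property. Let $0<p<\infty$ and $\bar p=\min(1,p)$.
\begin{enumerate}
\item If $\kappa\ge-c\bar p$, then every symmetric $\kappa$-concave vector $(X,Y)$ with a density on $\R^2$ satisfies
$$e^{h_p(X+Y)}\le e^{h_p(X)}+e^{h_p(Y)}.$$
\item If $\kappa<-\bar p/(2-\bar p)$, this inequality fails for some such vector, with all three entropies finite.
\end{enumerate}
\end{thm}

\subsection{An inequality between three parallel sections}
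The plan for part 1 is as follows. By Lemma \ref{lem:deriv}, we have to bound the variance of $m'$. Proposition \ref{prop:three} bounds $xm'-m$ pointwise, by comparing the sections of $F$ at $-x$, $0$ and $x$. A Poincar\'e inequality then gives (\ref{eq:goal}) up to an error of relative size $1/(pN)$. The term $c_0\sigma^2L(e^S)$ below absorbs this error.

\begin{proposition}\label{prop:three}
There is an absolute constant $c_0>0$ such that, for $N$ large, $F$ regular, $x>0$ and $z\in\R$, one has $S(x)\ge0$ and
\begin{equation}\label{eq:three}
x\sigma^2S'+2z(xm'-m)+z^2xW'\ \ge\ z^2L(e^W)+c_0\sigma^2L(e^S).
\end{equation}
\end{proposition}

For $z=0$ this implies $S'\ge0$, which is the differential form of the convexity of floating bodies \cite{MR,Bob}. We first isolate the elementary part of the proof. For $\e,\delta\in(-1,1)$ and $\zeta\ge0$, put
$$\theta=\Big(1-\frac\zeta{1+\e}\Big)_+,\qquad u=2-(1+\e)\theta^2,\qquad v=2-(1-\zeta)_+^2,\qquad a_\pm=(1\pm\e)(1\pm\delta),$$
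$$r_N=\Big(\frac{a_+^{1/N}+a_-^{1/N}}2\Big)^{-N},\qquad\Xi(r)=uL\Big(\frac{vr}u\Big)+\frac{(1+\e)\theta^2}2L\Big(\frac{1+\e}{1-\e}\Big)-2\theta\e.$$
Notice that $1-\e\le u\le2$ and $1\le v\le2$. Also $|v-u|\le|\e|$, since $y\mapsto(y-\zeta)_+^2/y$ is $1$-Lipschitz. Moreover $r_N\ge r_2\ge1$. We call the pair $(\e,\zeta)$ \emph{bad} if $|\e|<\frac1{40}$ and $|\zeta-1|<\frac1{20}$, and \emph{good} otherwise.

\begin{lemma}\label{lem:point}
For $N$ large, there is a Borel function $r_*(\e,\delta)$ such that $1\le r_*\le r_N$, $r_*\le1+C_1(\e^2+\delta^2)$ and, for all $\zeta\ge0$,
$$\Xi(r_*)\ge c_1\big(\delta^2+\e^2{\bf1}_{\rm good}\big)-\frac{C_1}N(\e^2+\delta^2).$$
\end{lemma}
\begin{proof}
\emph{The logarithmic case.} Let $\Xi_0$ be the value of $\Xi((1-\e^2)^{-1/2})$ when $L$ is replaced by $\log$:
$$\Xi_0=u\log\frac vu-\log(1-\e^2)+\theta^2(1+\e)\log(1+\e)-2\theta\e.$$
We claim that
\begin{equation}\label{eq:Xi0}
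\Xi_0\ge\frac{\theta^2\e^2}4+\frac{\e^6}{12}.
\end{equation}
For $\zeta\ge1+\e$ we have $\theta=0$ and $\Xi_0$ is non-decreasing in $\zeta$, so we may assume that $\zeta\le1+\e$. Then $1-\zeta=\theta-(1-\theta)\e$. Put $\tilde v=2-(1-\zeta)^2\le v$ and $\lambda=\theta(2-\theta)\in[0,1]$. A computation gives $d:=\tilde v-u=\lambda\e-(1-\lambda)\e^2$. We use the three inequalities
$$u\log\frac{\tilde v}u\ge d-\frac{d^2}{\tilde v},\qquad-\log(1-\e^2)\ge\e^2+\frac{\e^4}{2-\e^2}+\frac{\e^6}{12},\qquad(1+\e)\log(1+\e)\ge\e+\frac{\e^2}4.$$
The first is $\log b\ge1-1/b$, the second follows from $-\log(1-\e^2)=2\,\mathrm{artanh}\frac{\e^2}{2-\e^2}$, and the third from Taylor's formula. They give
$$\Xi_0\ge\Big(\lambda\e^2+\frac{\e^4}{2-\e^2}-\frac{d^2}{\tilde v}\Big)+\frac{\theta^2\e^2}4+\frac{\e^6}{12}.$$
By the Cauchy-Schwarz inequality, $d^2\le\big(\lambda+(1-\lambda)^2(2-\e^2)\big)\big(\lambda\e^2+\frac{\e^4}{2-\e^2}\big)$. Since $\lambda+(1-\lambda)^2\le1$ and $(1-\lambda)^2\le1-\theta$, the first factor is at most $2-\theta-(1-\theta)\e^2$. This is at most $\tilde v$, by convexity of the square. So (\ref{eq:Xi0}) holds.

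It follows that $\Xi_0\ge c\e^2$ for good pairs. Indeed, (\ref{eq:Xi0}) gives this when $|\e|\ge\frac1{40}$. When $|\e|<\frac1{40}$, either $\zeta\le\frac{19}{20}$ and $\theta\ge\frac1{40}$, or $\zeta\ge\frac{21}{20}$ and $\Xi_0=-\log(1-\e^2)$.

Now fix $u_0\in(0,1)$ with $\log(1/u_0)>6$, and then $\Lambda$ with $u_0\log(\Lambda/4)>4$. Put $r_\infty=(a_+a_-)^{-1/2}$. We distinguish two cases.

{\bf A.} If $r_\infty\le\Lambda$, we take $r_*=r_N$. The numbers $1\pm\e$, $1\pm\delta$ and $u$ are bounded below by an absolute constant. One has $r_N=r_\infty\cosh(l/N)^{-N}$ with $l=\frac12\log(a_+/a_-)$. Hence $r_N\le1+C(\e^2+\delta^2)$ and $\log r_N\ge\log r_\infty-C(\e^2+\delta^2)/N$. The logarithms of both arguments of $L$ in $\Xi(r_N)$ are $O(|\e|+|\delta|)$, so replacing $L$ by $\log$ also costs at most $C(\e^2+\delta^2)/N$. Therefore
$$\Xi(r_N)\ge\Xi_0-\frac u2\log(1-\delta^2)-\frac CN(\e^2+\delta^2),$$
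which is enough.

{\bf B.} If $r_\infty>\Lambda$, we take $r_*=\Lambda/2$. Since $a_\pm\le4$, we have $a_+^{1/N}+a_-^{1/N}\le4^{1/N}+(a_+a_-/4)^{1/N}$. Thus $r_N\ge\Lambda\cosh(\log(4\Lambda)/N)^{-N}\ge r_*$ for $N$ large. As $\frac12\le\e^2+\delta^2\le2$, it suffices to check that $\Xi(r_*)\ge1$. The three terms of $\Xi(r_*)$ are at least $uL(\Lambda/4)\ge0$, $-1$ and $-2$. If $u\ge u_0$, the first one is at least $4$ for $N$ large. If $u<u_0$, then $1-\e<u_0$ and $(1+\e)\theta^2>1$, so the second one is at least $\frac12L(1/u_0)\ge3$ for $N$ large.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:three}]
The statement is unchanged if we rescale the first variable, multiply $F$ by a constant, or apply a shear $(x,y)\mapsto(x,y+ax)$. So we may assume that $x=1$, $f(1)=1$ and $F$ is equipartitioned. Changing $y$ into $-y$ if needed, we assume that $z\ge0$. We write $\sigma,W,S$ for the values at $1$. The left hand side of (\ref{eq:three}) is then $-\int(y-z)^2\partial_xF(1,y)dy=\Phi_-+\Phi_+$, where $\Phi_-$ and $\Phi_+$ are the contributions of $y<z$ and $y>z$.

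\emph{Step 1: the half-line $y<z$.} Let $G(x)=\int(z-y)_+^2F(x,y)dy$. The function $(\f^N(z-y)^{-2})^{1/(N-2)}$ is convex on $\{y<z\}$, so $G^{-1/k}$ is convex. Its tangent at $1$ lies below its value at $0$, which reads
$$\Phi_-=-G'(1)\ge G(1)L\big(G(0)/G(1)\big).$$
The sections at $i=0,1$ are centered, so $G(i)=z^2f(i)+U_i$, where $U_i=\int(y^2-(y-z)_+^2)F(i,y)dy$. By concavity of $L$,
\begin{equation}\label{eq:minus}
\Phi_-\ge z^2L(e^W)+U_1L(U_0/U_1).
\end{equation}

\emph{Step 2: a common parametrization.} Let $s=(y+T(y))/2\in(0,\infty)$ and write $y=s+d(s)$, $T=s-d(s)$. Put $\e=d(s)/s$, $\delta=d'(s)$ and $\zeta=z/s$. Then $\e,\delta\in(-1,1)$ and, by (\ref{eq:T}),
$$\omega(s):=(1+\delta)\,yF(1,y)=(1-\delta)\,TF(-1,T).$$
In particular, $\omega$ is the harmonic mean of $yF(1,y)$ and $TF(-1,T)$. Let $d\nu=s\omega(s)ds$ and $r(s)=sF(0,s)/\omega(s)$. From $2\f(0,s)\le\f(1,y)+\f(-1,T)$ we get $r\ge r_N\ge1$. Using the evenness of $F$ and changing variables, we obtain
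$$\sigma^2=2\int d\nu,\qquad\sigma^2e^S=2\int r\,d\nu,\qquad U_1=\int u\,d\nu,\qquad U_0=\int vr\,d\nu.$$
Hence $S\ge0$. In these variables, Proposition \ref{prop:green} says that $\Phi_+$ is at least the $\nu$-integral of the last two terms of $\Xi$. With $U_*=\int vr_*d\nu$, Jensen's inequality thus gives
\begin{equation}\label{eq:plus}
U_1L(U_*/U_1)+\Phi_+\ge\int\Xi(r_*)d\nu.
\end{equation}

\emph{Step 3: the bad points.} Let $s$ be bad and $s'\in[4s/5,s]$. The functions $y$ and $T$ are increasing and $2$-Lipschitz in $s$, and at $s$ they exceed $\frac{39}{40}s$. So their values at $s'$ are at least half of their values at $s$. By Lemma \ref{lem:sections},
$$F(1,y(s'))\ge\min\big(F(1,0),F(1,y(s))\big)\ge\tfrac18F(1,y(s)),$$
and the same holds for $F(-1,T)$. Therefore $s\omega(s)\le20s'\omega(s')$. On the other hand, $d(s)=d(4s/5)+\int_{4s/5}^s\delta$ gives
$$\e(s)^2\le2\e(4s/5)^2+\frac1s\int_{4s/5}^s\delta(s')^2ds'.$$
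The point $4s/5$ is good. Multiplying by $s\omega(s)$ and integrating, we get
$$\int_{\rm bad}\e^2d\nu\le50\int(\delta^2+\e^2{\bf1}_{\rm good})d\nu.$$
For $N$ large, Lemma \ref{lem:point} now yields
\begin{equation}\label{eq:coercive}
\int\Xi(r_*)d\nu\ge\Big(\frac{c_1}{51}-\frac{C_1}N\Big)\int(\e^2+\delta^2)d\nu\ge c\int(r_*-1)d\nu.
\end{equation}

\emph{Step 4: conclusion.} Let $a,b\ge0$ be the $\nu$-averages of $r_*-1$ and $r-r_*$, so that $e^S=1+a+b$. We have $U_*\le C\sigma^2$ and $U_0-U_*\ge b\sigma^2/2$. By Lemma \ref{lem:sections},
$$U_1\ge\int_{y<0}y^2F(1,y)dy\ge\Big(\frac12\int|y|F(1,y)dy\Big)^2\ge c\sigma^2.$$
So (\ref{eq:L}) and the concavity of $L$ give $U_1L(U_0/U_1)\ge U_1L(U_*/U_1)+c\sigma^2L(1+b)$. Together with (\ref{eq:minus}), (\ref{eq:plus}) and (\ref{eq:coercive}), this shows that
$$\Phi_-+\Phi_+\ge z^2L(e^W)+c_0\sigma^2\big(a+L(1+b)\big).$$
Since $L'\le1$ on $[1,\infty)$, we have $a+L(1+b)\ge L(e^S)$.
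\end{proof}

\subsection{The inequality in dimension $2$}
Let $F$ be regular, with $N$ large and $R:=p(N-3)\ge80$. Since the quadratic inequality (\ref{eq:three}) holds for every $z$, we have, for $x>0$,
\begin{equation}\label{eq:disc}
(xm'-m)^2\le\big(xW'-L(e^W)\big)\big(x\sigma^2S'-c_0\sigma^2L(e^S)\big),
\end{equation}
and both factors are non-negative. In particular $S'\ge0$ and $W'>0$, so we can take $t=pW(x)\in(0,\infty)$ as a new variable. We regard $x,\sigma,S$ as functions of $t$ and put
$$w=\frac mx,\quad\alpha=\frac{\dot x}x,\quad\gamma=pL(e^W)=R(1-e^{-t/R}),\quad Q=\frac{\sigma^2\dot S}{p\dot x},\quad P=\frac{c_0\sigma^2L(e^S)}{px}.$$
The function $w$ is bounded, by regularity, and $\frac1t\le\frac1\gamma\le\frac1t+\frac1R$. In these notations, (\ref{eq:disc}) becomes
\begin{equation}\label{eq:t}
0<\alpha\le\frac1\gamma,\qquad Q\ge P\ge0,\qquad x\dot w^2\le\alpha(1-\gamma\alpha)(Q-P).
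\end{equation}

\begin{lemma}\label{lem:error}
Under these assumptions, $\displaystyle\int_0^4t\,x\dot w^2dt\le C_2\int_0^\infty Pe^{-t}dt$.
\end{lemma}
\begin{proof}
By (\ref{eq:t}), $x\dot w^2\le\alpha Q=\sigma^2\dot S/(px)$. So it suffices to show that
$$\int_0^4\frac tx\sigma^2\dot S\,dt\le CJ,\qquad\hbox{where }J=\int_0^8\frac{\sigma^2}xL(e^S)dt.$$
Since $\alpha\le\frac1t+\frac1R$, the function $te^{t/R}/x$ is non-decreasing. By Lemma \ref{lem:sections}, there is an absolute constant $W_0\ge1$ such that $S\ge W/4$ whenever $W\ge W_0$. Let $t_0=\min(4,pW_0)$.

On $(0,2t_0]$, both $W$ and $S$ are bounded by absolute constants. Hence $\sigma^2=\sigma^2(0)e^{W-S}$ is comparable to $\sigma^2(0)$ there, and $L(e^S)\ge cS$. As $S$ is non-decreasing and $x(2t_0)\le Cx(t_0)$, we get
\begin{equation}\label{eq:small}
\int_0^{t_0}\frac tx\sigma^2\dot S\,dt\le C\,\frac{t_0\sigma^2(t_0)}{x(t_0)}S(t_0)\le C'J.
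\end{equation}
If $t_0<4$, we use $\sigma^2\dot S=\sigma^2/p-\frac d{dt}\sigma^2$ and $\frac d{dt}(t/x)\le1/x$. An integration by parts gives
$$\int_{t_0}^4\frac tx\sigma^2\dot S\,dt\le\frac{t_0\sigma^2(t_0)}{x(t_0)}+\int_{t_0}^4\frac{\sigma^2}x(W+1)dt.$$
The first term is at most $CJ$ by (\ref{eq:small}), because now $S(t_0)\ge\frac14$. In the second one, $W_0\le W\le4/p\le k$, so $L(e^S)\ge L(e^{W/4})\ge W/8\ge(W+1)/16$.
\end{proof}

\begin{proof}[\bf Proof of part 1 of Theorem \ref{thm:dim2}]
We may assume that $\kappa=-c\bar p$. If $c$ is small, both $N$ and $R$ exceed any prescribed absolute constant. By Lemma \ref{lem:approx}, we may assume that $F$ is regular. Regularity is preserved by linear changes of variables. So if $g''(0)\ge0$ for every regular $F$, then $E_p$ is convex on every line not passing through the origin, and the triangle inequality follows by homogeneity. Hence it remains to prove (\ref{eq:goal}).

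The right hand side of (\ref{eq:goal}) is $\int_0^\infty Qe^{-t}dt$. For the left hand side, we write $(m'-a)^2=x^2w'^2+(x(w-a)^2)'$ and integrate by parts:
\begin{equation}\label{eq:hardy}
\int_0^\infty(m'-a)^2e^{-pW}dx=\int_0^\infty\frac{x\dot w^2}\alpha e^{-t}dt+\int_0^\infty(w-a)^2xe^{-t}dt.
\end{equation}
Let $\eta=4/R\le\frac1{20}$. We apply Lemma \ref{lem:poinc} to the finite measure $d\mu=xe^{-t}dt$, with
$$\Psi=te^{-(1-\eta)t},\qquad\phi=-\frac{e^t\dot\Psi}x=\frac{e^{\eta t}}x\big((1-\eta)t-1\big).$$
A computation gives $\dot\phi=te^{\eta t}(A-\alpha)/x$, where
$$A=\frac{1-2\eta+\alpha}t+\eta(1-\eta+\alpha)\ \ge\ \frac1\gamma+\frac{\alpha-2\eta}t+\frac\eta2.$$
If $t\ge4$ or $\alpha\ge2\eta$, then $A>1/\gamma\ge\alpha$. Otherwise, both $A-\alpha$ and $1/\gamma-\alpha$ are at least $(1-10\eta)/t\ge1/(2t)$, and therefore
$$\frac1{A-\alpha}\le\frac1{1/\gamma-\alpha}+8\eta t.$$
In both cases $\dot\phi>0$, as the lemma requires. Now $\frac1\alpha+\frac1{1/\gamma-\alpha}=\frac1{\alpha(1-\gamma\alpha)}$, and $\dot w=0$ wherever $\gamma\alpha=1$. So (\ref{eq:t}) and (\ref{eq:hardy}) show that the left hand side of (\ref{eq:goal}) is at most
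$$\int_0^\infty x\dot w^2\Big(\frac1\alpha+\frac1{A-\alpha}\Big)e^{-t}dt\le\int_0^\infty(Q-P)e^{-t}dt+8\eta\int_0^4t\,x\dot w^2dt.$$
By Lemma \ref{lem:error}, this is at most $\int_0^\infty Qe^{-t}dt$ as soon as $R\ge32C_2$.
\end{proof}

\subsection{The counterexample in dimension $2$}
\begin{proof}[\bf Proof of part 2 of Theorem \ref{thm:dim2}]
With $N=2-1/\kappa$, the hypothesis reads $\bar p(N-1)<2$. Increasing $\kappa$ if necessary, we may assume that $1<\bar p(N-1)<2$. Let $X$ be uniform on $[-\frac12,\frac12]$ and let $Y$ be independent of $X$, with density $\psi$ proportional to $\langle y\rangle^{-N}$. Since $\langle y\rangle$ is convex, $(X,Y)$ is symmetric and $\kappa$-concave. Its marginals have finite entropy of order $p$, because $pN>1$.

For $\tau>0$ and $y_\pm=(x\pm\frac12)/\tau$, one has
$$M_j(\tau,x)=\int_{y_-}^{y_+}y^j\psi(y)dy=\frac1\tau\int_{-1/2}^{1/2}\Big(\frac{x+s}\tau\Big)^j\psi\Big(\frac{x+s}\tau\Big)ds.$$
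The second expression shows that Lemma \ref{lem:deriv} applies with $b=N$. The first one gives
$$D=-\tau^{-2}(y_+-y_-)^2\psi(y_+)\psi(y_-)=-\tau^{-4}\psi(y_+)\psi(y_-)<0.$$
Let $\tau\to0$, with constants now depending on $N$ and $p$. For $x\in[\frac12,\frac12+\tau]$, the quantities $M_0$ and $\psi(y_-)$ are of order $1$, and $\psi(y_+)$ is of order $\tau^N$. For $x\in[1,2]$, $M_0$ is of order $\tau^{N-1}$ and $\psi(y_\pm)$ are of order $\tau^N$. Hence
$$-\int M_0^{p-2}D\ge c\big(\tau^{N-3}+\tau^{p(N-1)-2}\big)\longrightarrow+\infty.$$
Suppose that $E_p$ is a norm. Then $g$ is even and convex, so $g\ge g(0)=1$, and $g$, $g'$ and $\int M_0^p=g^{1-p}$ are bounded on $(0,1]$. By (\ref{eq:deriv}), $g''(\tau)\to-\infty$, a contradiction. Thus some invertible linear image of $(X,Y)$ violates the inequality.
\end{proof}

\section{The inequality in dimension $n$}
\begin{thm}\label{thm:dimn}
Let $n\ge2$, $0<p<\infty$ and let $c$ be as in Theorem \ref{thm:dim2}. If $\kappa\ge-c\bar p$, then $E_p$ is a norm for every symmetric $\kappa$-concave vector $Z$ with a density on $\R^n$. If $\kappa<-\bar p/(2-\bar p)$, this is false.
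\end{thm}
\begin{proof}
Linear images preserve $\kappa$-concavity. For linearly independent $\xi,\xi'$, we apply Theorem \ref{thm:dim2} to $(\langle Z,\xi\rangle,\langle Z,\xi'\rangle)$. The homogeneity of $E_p$ is clear, and $0<E_p(\xi)<\infty$ for $\xi\ne0$ by the bound on marginals in the proof of Lemma \ref{lem:approx}.

Conversely, let $\f^{-N}$ be the density of a planar counterexample. Up to a constant, it is a marginal of the function $\f(x)^{-(N+n-2)}{\bf1}_{\{|x'|\le\f(x)\}}$ on $\R^2\times\R^{n-2}$, but this support need not be convex, so we use instead
$$(x,x')\mapsto\big(\f(x)+|x'|\big)^{-(N+n-2)}.$$
After normalization, this is the density of a symmetric vector with the same $\kappa$. Its marginal on $\R^2$ is $\f^{-N}$, by homogeneity in $x'$.
\end{proof}

We end with the role of symmetry. For a convex body $K$ and $q>-1$, the $q$-cross-section body $C_qK$ of Gardner and Giannopoulos \cite{GG} is a dilate of $\{E_{q+1}\le1\}$, where $Z$ is uniform on $K$. They showed that $C_1K$ is always convex, and that convexity can fail when $q>1$. In the plane, $C_qK$ is similar to a radial mean body, so it is convex for every $q>-1$ \cite{GZ,H,La}. We know of no earlier non-convex example with $q<1$.

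\begin{thm}\label{thm:nonsym}
For every $q$ with $-1<q<-85/94$, there is a convex body $K$, in some dimension, such that $C_qK$ is not convex.
\end{thm}
\begin{proof}
Let $p=q+1<9/94$, $\ell>0$ and $\Omega=\{0<y<1,\ |x|<1+\ell(1-y)\}$. Let $a,b\in C^2[0,1]$ satisfy $b>y^2a'^2/3$ on $[0,1]$, and define
$$F(x,y)=y^3\exp\Big(-\e xa(y)-\frac{\e^2}2x^2b(y)\Big){\bf1}_\Omega(x,y).$$
The Hessian determinant of $-\log F$ is $\e^2y^{-2}(3b-y^2a'^2+O(\e))$, so $F$ is log-concave for small $\e>0$. Normalizing $F$ only multiplies $g$ by a constant. Put
$$\Psi_\tau(x,y)=\int_0^yF(x+\tau(y-s),s)ds.$$
For $(x,y)\in\Omega$ and $|\tau|<\ell$, the segment of integration stays in $\Omega$. So $\Psi_\tau$ is comparable to $y^4$ and its derivatives in $\tau$ are $O(y^4)$. Integrating along the lines where $x+\tau y$ is constant, we get $g(\tau)^{1-p}=p\int_\Omega F\Psi_\tau^{p-1}$. At $\tau=0$ we have, uniformly on $\Omega$,
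$$\partial_\tau\Psi/\Psi=-\e A(y)+O(\e^2),\qquad\partial_\tau^2\Psi/\Psi=\e^2B(y)+O(\e^3),$$
where
$$A(y)=\frac4{y^4}\int_0^y(y-s)a(s)s^3ds,\qquad B(y)=\frac4{y^4}\int_0^y(y-s)^2\big(a(s)^2-b(s)\big)s^3ds.$$
It follows that
\begin{equation}\label{eq:nonsym}
\frac{g''(0)}{g(0)}=\e^2\Big(\E(2A^2-B)-p\Var A\Big)+O(\e^3),
\end{equation}
for the probability density on $(0,1)$ proportional to $(1+\ell(1-y))y^{4p-1}$.

We evaluate the bracket for $\ell=0$, $a(y)=\frac{\log y}y$ and $b=y^2a'^2/3$. We find
$$A=\frac13\log y-\frac7{36},\qquad B=\frac29\log^2y-\frac7{27}\log y+\frac1{324},\qquad2A^2-B=\frac{47}{648}.$$
Since $\Var(\log y)=1/(16p^2)$, the bracket equals $\frac{47}{648}-\frac1{144p}<0$. By dominated convergence, it remains negative for the admissible data $\ell=1/j$, $a_j(y)=a(y+1/j)$ and $b_j=y^2a_j'^2/3+1/j$, when $j$ is large. For small $\e$, (\ref{eq:nonsym}) then shows that $E_p$ is not convex for the bounded log-concave function $F=e^{-V}$.

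Finally, let $K_i$ be the closure of the convex set $\{(x,y,x')\in\Omega\times\R^i;\ |x'|\le1-V(x,y)/i\}$. Its marginal on $\R^2$ is proportional to $(1-V/i)_+^i$, which is at most $F$ and tends to $F$. So the triangle inequality for $E_p$ also fails for $K_i$ when $i$ is large.
\end{proof}

\begin{thebibliography}{MMX}
\bibitem[B]{B} K. Ball, Logarithmically concave functions and sections of convex sets in $\R^n$, Studia Math. 88 (1988).
\bibitem[BNT]{BNT} K. Ball, P. Nayar and T. Tkocz, A reverse entropy power inequality for log-concave random vectors, Studia Math. 235 (2016), arXiv:1509.05926.
\bibitem[Bob]{Bob} S. Bobkov, Convex bodies and norms associated to convex measures, Probab. Theory Related Fields 147 (2010).
\bibitem[BM1]{BM1} S. Bobkov and M. Madiman, Reverse Brunn-Minkowski and reverse entropy power inequalities for convex measures, J. Funct. Anal. 262 (2012), arXiv:1109.5287.
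\bibitem[BM2]{BM2} S. Bobkov and M. Madiman, On the problem of reversibility of the entropy power inequality, arXiv:1111.6807.
\bibitem[Bo]{Bo} C. Borell, Convex set functions in $d$-space, Period. Math. Hungar. 6 (1975).
\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976).
\bibitem[Bu]{Bu} H. Busemann, A theorem on convex bodies of the Brunn-Minkowski type, Proc. Nat. Acad. Sci. U.S.A. 35 (1949).
\bibitem[CW]{CW} M.-F. Chen and F.-Y. Wang, Estimation of spectral gap for elliptic operators, Trans. Amer. Math. Soc. 349 (1997).
\bibitem[FN]{FN} M. Fradelizi and E. Nakhle, The functional form of Mahler's conjecture for even log-concave functions in dimension 2, arXiv preprint (2021).
\bibitem[GG]{GG} R. J. Gardner and A. Giannopoulos, $p$-cross-section bodies, Indiana Univ. Math. J. 48 (1999), 593--613.
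\bibitem[GZ]{GZ} R. J. Gardner and G. Zhang, Affine inequalities and radial mean bodies, Amer. J. Math. 120 (1998).
\bibitem[H]{H} J. Haddad, Planar radial mean bodies are convex, arXiv preprint (2024).
\bibitem[La]{La} D. Langharst, Convexity of radial mean bodies via an extension of Ball's bodies, arXiv:2603.14134.
\bibitem[Li]{Li} J. Li, R\'enyi entropy power inequality and a reverse, Studia Math. 242 (2018), arXiv:1704.02634.
\bibitem[MMX]{MMX} M. Madiman, J. Melbourne and P. Xu, Forward and reverse entropy power inequalities in convex geometry, in Convexity and Concentration, Springer (2017), arXiv:1604.04225.
\bibitem[M]{M} M. Meyer, Une caract\'erisation volumique de certains espaces norm\'es de dimension finie, Israel J. Math. 55 (1986).
\bibitem[MR]{MR} M. Meyer and S. Reisner, A geometric property of the boundary of symmetric convex bodies and convexity of flotation surfaces, Geom. Dedicata 37 (1991).
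\end{thebibliography}
\end{document}
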